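\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}
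\DeclareMathOperator{\tr}{tr}

\title{Galois orbits of CM points beyond the exponent $1/g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsimerman proved that a simple abelian variety of dimension $g$ with complex multiplication by $\Oo_E$ has a field of moduli of degree $\gg|\Disc(E)|^{\delta_g}$. We obtain $\delta_g=g^{-3/4-o(1)}$ for all nondegenerate CM types, hence for all primitive types in prime dimension, and $\delta_g=g^{-1/2-o(1)}$ if in addition $E$ is Galois. For every primitive type we bound the degree below by the radical of $\Disc(E)$ raised to the power $c/\sqrt{\log 2g}$. In place of heights and isogeny estimates, the proof uses the recently announced zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a CM field of degree $2g$, let $\Phi$ be a primitive CM type of $E$, and let $E^*$ be the reflex field. Let $A$ be a complex abelian variety of type $(E,\Phi)$, whose endomorphism ring may be any order in $E$. The degree of the field of moduli $\Q(A)$ is the number of isomorphism classes among the conjugates of $A$. The rational cocharacters of the Hodge group of $A$ form a Galois representation $V$, described in \S\ref{cm}. We write $r\le g$ for its dimension and $\ff=\prod_p p^{f_p}$ for its Artin conductor. One expects the following.

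\begin{conj}\label{conj}
If $\End(A)=\Oo_E$, then $[\Q(A):\Q]=\ff^{1/2+o_g(1)}$.
\end{conj}

The upper bound comes from the Brauer--Siegel theorem for tori \cite{T1,UY}. The lower bound is known when the reciprocity morphism has connected kernel \cite{UY}. In general it would follow from the conjectural bounds for torsion in class groups \cite{Zh,T1}.

The key step in the proof of the Andr\'e--Oort conjecture for $\mathcal A_g$ was Tsimerman's theorem \cite{T2} that, when $\End(A)=\Oo_E$,
\begin{equation}\label{ts}
[\Q(A):\Q]\gg_g|\Disc(E)|^{\delta_g}
\end{equation}
for some $\delta_g>0$. This had been known under GRH \cite{T1,UY}, and it was proved again by point counting in \cite{BSY}. Tsimerman's exponent is inversely proportional to the exponent in the Masser--W\"ustholz isogeny theorem. The sharper period and isogeny estimates of Gaudron and R\'emond \cite{GR1,GR2} control a degree or a discriminant through a root whose order is at least proportional to $g$, so they lead at best to exponents of order $1/g$. For infinitely many $g$ there are degenerate CM types for which that order is the truth (see \S\ref{limits}).

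We show that much more holds for nondegenerate types, which are those with $r=g$. We also show that the dependence on $g$ almost disappears, for all types, if the discriminant is replaced by its radical.

\begin{thm}\label{top}
There is an absolute constant $c>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $\Phi$ is nondegenerate, and in particular whenever $g$ is prime, then \eqref{ts} holds with
$$\delta_g=\frac{c}{g^{3/4}(\log 2g)^4}.$$
If moreover $E$ is Galois over $\Q$, it holds with $\delta_g=c/\sqrt{g\log 2g}$.
\item[(b)] For every $g$ and every primitive type $\Phi$,
$$[\Q(A):\Q]\gg_g\Big(\prod_{p\mid\Disc(E)}p\Big)^{c/\sqrt{\log 2g}}.$$
\end{enumerate}
\end{thm}

We know of no earlier exponent of larger order than $1/g$ in either (a) or (b), even under GRH. We have not tried to optimize $c$, so these are statements about large $g$. Both parts follow from a bound in which each ramified prime has its own exponent.

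\begin{thm}\label{main}
For $p\mid\ff$ put
$$\kappa_p=\min\big\{\log[E^*:\Q],\ \ f_p\log 2r,\ \ \sqrt r\,(\log 2r)^8\big\}.$$
There is an absolute constant $c>0$ such that
$$[\Q(A):\Q]\gg_g\prod_{p\mid\ff}p^{\,c\sqrt{f_p/\kappa_p}}.$$
In particular $[\Q(A):\Q]\gg_g\ff^{\,c\,r^{-3/4}(\log 2r)^{-4}}$.
\end{thm}

The same bound holds for all special points of $\mathcal A_g$ (Theorem \ref{special}). Conjecture \ref{conj} asks for the exponent $f_p/2$ at $p$, and we do not prove this.

One of our inputs is very recent. It is the zero-free half-plane for all Dedekind zeta functions (Theorem \ref{qrh}), which we take from the preprint \cite{Liu} and whose proof we have not checked. It is used only in Lemma \ref{split}. A reader who prefers to treat it as a hypothesis, much weaker than GRH, should read Theorems \ref{top}, \ref{main} and \ref{special} as conditional on it.

\subsection{Proof sketch of Theorem \ref{main}}

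By the theory of complex multiplication, we must bound from below a subgroup of a class group attached to the Hodge group $T$. A large finite set $S$ of characters of $T$ determines an \'etale algebra, and we consider the order in it which is spanned by the integral points of $T$. At a ramified prime $p$, these points are $p$-adically close to a subtorus of codimension $f_p$. An interpolation determinant then shows that the order has a very large discriminant. The gain over the exponent $1/g$ comes from taking for $S$ all the lattice points of a convex body, and not only the $2g$ characters occurring in $H_1(A)$.

Since the order contains $1$, it lies far out in the cusp of the space of lattices. Multiplication by the reflex norm of a small split prime moves it by a controlled amount, and nearly always inwards. This forces the subgroup to be large.

The step may be taken along any vector $\nu$ in the lattice generated by the conjugates of the Hodge cocharacter. Its cost is the length of $\nu$ times the square root of the logarithm of the number of conjugates of $\nu$. To handle large Galois groups we prove a result which may be of separate interest: a shortest vector in a lattice of rank $r$ has at most $\exp(r^{1/2+o(1)})$ images under the isometry group of the lattice.

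Several of these ideas are borrowed. Small split primes are used to bound class groups in \cite{EV,T1,UY}, and \cite{FSW} draws such consequences from a zero-free half-plane. The determinant estimate is of the kind introduced in \cite{BP,HB}. The height of a torus orbit in the cusp is compared with its discriminant in \cite{ELMV}. The function with which we measure this height is modelled on those of \cite{EM}.

\subsection{Paper outline}

Section 2 collects the facts we need about CM types, lattices and split primes. Section 3 constructs the order and bounds its discriminant. Section 4 converts this into a lower bound for a group of ideal classes. Section 5 treats orbits of shortest vectors, and is independent of Sections 3 and 4. The main theorems are proved in Section 6, and Section 7 compares them with the truth.

\section{Background}

\subsection{Complex multiplication}\label{cm}

Let $L\subset\C$ be the normal closure of $E$ and let $G=\Gal(L/\Q)$, so that $|G|\le 2^gg!$. Complex conjugation is a central element $\iota\in G$. Put $X=\Hom(E,L)$, and let $\mu\in\Z^X$ be the function equal to $1$ on $\Phi$ and to $-1$ on $\iota\Phi$. Then $V\subset\Q^X$ is the span of the orbit $G\mu$, and $|G\mu|=[E^*:\Q]$. The element $\iota$ acts on $V$ as $-1$.

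As $\Phi$ is primitive, the conjugates of $\mu$ separate the points of $X$. So $G$ acts faithfully on $V$, and $\ff$, $\Disc(E)$ and $\Disc(L)$ have the same prime factors. If $\Phi$ is nondegenerate, then $V$ consists of all functions which are odd under $\iota$. Writing $E_0$ for the maximal real subfield of $E$, we then have
\begin{equation}\label{nondeg}
\ff=|\Disc(E)|/\Disc(E_0)\ge|\Disc(E)|^{1/2}.
\end{equation}
Every primitive type of prime dimension is nondegenerate, by a theorem of Tankeev and Ribet \cite{Ri,Ya}.

Let $\cR$ be the set of primes $p>2|G|$ which ramify in $L$. For $p\in\cR$ fix a prime $\fp\mid p$ of $L$ and a generator $\tau_p$ of its inertia group, which is cyclic. Then $f_p$ is the rank of $\tau_p-1$ on $V$, so $1\le f_p\le r$. The primes outside $\cR$ contribute $O_g(1)$ to $\ff$ and to $\Disc(L)$, and
\begin{equation}\label{discL}
|\Disc(L)|\ll_g\prod_{p\in\cR}p^{|G|}.
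\end{equation}

Let $I_L$ be the group of fractional ideals of $L$. For a $G$-lattice $N$, a vector $\nu\in N$ and $\fa\in I_L$, put
$$\fa^\nu=\sum_{\sigma\in G}\sigma\fa\otimes\sigma\nu\in(I_L\otimes N)^G.$$
The classes of these elements form a subgroup $H(N,\nu)$ of $\Cl(L)\otimes N$. Since $\fa^{\sigma\nu}=(\sigma^{-1}\fa)^\nu$, it contains $H(N,\nu')$ for every $\nu'\in\Z[G]\nu$.

\begin{lem}\label{recip}
We have $[\Q(A):\Q]\ge|H(V\cap\Z^X,\mu)|$.
\end{lem}

\begin{proof}
The reflex norm of $\fa\in I_L$ is the ideal $\fb$ of $E$ such that $x(\fb)\Oo_L=\prod_{\sigma^{-1}x\in\Phi}\sigma\fa$ for all $x\in X$. Write $A=\C^g/\Phi(\Lambda)$ with $\Lambda$ a lattice in $E$. By the main theorem of complex multiplication \cite[\S18]{Sh}, conjugating $A$ by an element of $\Aut(\C/L)$ multiplies the class of $\Oo_E\Lambda$ by that of $\fb^{-1}$, and every $\fa$ occurs. An isomorphism between two such conjugates is $E$-linear, because no nontrivial automorphism of $E$ preserves $\Phi$. So $[\Q(A):\Q]$ is at least the number of classes $[\fb]\in\Cl(E)$.

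The $x$-coordinate of $\fa^\mu$ is $x(\fb/\overline\fb)\Oo_L$. Hence $[\fb]$ determines the class of $\fa^\mu$ in $\Cl(L)\otimes\Z^X$. Finally, $V\cap\Z^X$ is a direct summand of the abelian group $\Z^X$.
\end{proof}

\subsection{Lattices}

The covolume of a discrete subgroup of a Euclidean space is taken in its real span, with $\covol(0)=1$. For a lattice $\Lambda$ and subspaces $W,W'$ of $\Lambda\otimes\Q$, we have the standard inequality \cite{Gr}
\begin{equation}\label{submod}
\covol(\Lambda\cap W\cap W')\covol(\Lambda\cap(W+W'))\le\covol(\Lambda\cap W)\covol(\Lambda\cap W').
\end{equation}
We also use the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite[Theorem 1.2]{RS}.

\begin{thm}\label{rm}
Let $\Lambda$ be a lattice of rank $d$ whose sublattices, of all ranks, have covolume at least $1$. Then $\sum_{v\in\Lambda}\exp(-\pi t^2|v|^2)\le 3/2$ for $t=10(\log d+2)$.
\end{thm}

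\subsection{Split primes}

The following theorem is due to Liu \cite[Corollary 19.2]{Liu}, extending work of OpenAI \cite{OAI}. A second proof is reported in \cite[\S1.1]{Ba}.

\begin{thm}\label{qrh}
There is an absolute constant $\beta<1$ such that no Dedekind zeta function has a zero with $\operatorname{Re}s>\beta$.
\end{thm}

When $E$ is abelian we only need the case of Dirichlet $L$-functions, which is in \cite{OAI}.

\begin{lem}\label{split}
Let $\epsilon>0$, and let $Q\ge|\Disc(L)|^\epsilon$ be large in terms of $\epsilon$ and $g$. Then $\gg_g Q/\log Q$ primes in $(Q,2Q)$ split completely in $L$.
\end{lem}

\begin{proof}
Fix a smooth function $\phi\ge0$ with support in $(1,2)$ and integral $1$. The explicit formula and the usual count of zeros in unit intervals \cite[Chapter 5]{IK} give
$$\sum_{\fq,\ j\ge1}(\log\Nm\fq)\,\phi\big(\Nm\fq^j/Q\big)=Q+O_g\big(Q^\beta\log|\Disc(L)|\big).$$
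The terms where $\Nm\fq^j$ is not prime, or where $\fq$ is ramified, contribute $O_g(Q^{1/2}\log Q+\log|\Disc(L)|)$. The other terms come from completely split primes.
\end{proof}

\section{Orders of large discriminant}\label{orders}

In this section and the next, $N$ is a $G$-lattice of rank $d$ on which $\iota$ acts as $-1$. It carries a $G$-invariant Euclidean norm, and $Y$ is the dual lattice. We fix $\nu\in N$ whose conjugates span $N\otimes\Q$, and put
$$w(\nu)=|\nu|\sqrt{\log(4|G\nu|)}.$$
Constants may depend on these data, but not on the field $L$ with group $G$.

Let $T$ be the torus with character group $Y$. Thus $T(\Q)=\Hom_G(Y,L^\times)$, and
$$K_p=\Hom_G\big(Y,(\Oo_L\otimes\Z_p)^\times\big)$$
is a compact open subgroup of $T(\Q_p)$.

Let $S\subset Y$ be a finite nonempty $G$-stable set, and put $n=|S|$. The $G$-equivariant maps $S\to L$ form an \'etale $\Q$-algebra $B_S$ of degree $n$, whose homomorphisms to $L$ are the evaluations at points of $S$. The torus maps to $B_S^\times$ by $t\mapsto(\chi(t))_{\chi\in S}$. Since $K_p$ is Zariski dense in $T$, the $\Z_p$-span of its image is an order $R_{S,p}$ in $B_S\otimes\Q_p$. Let $R_S\subset B_S$ be the order which has completion $R_{S,p}$ at each $p\in\cR$ and is maximal at all other primes. Set
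$$\Delta_S=|\Disc(R_S)|^{1/2n}.$$

For $\tau\in G$, let $s(\tau)$ be the rank of $(\tau-1)Y$. Define
$$\theta(\tau)=\frac{s(\tau)}{w(\nu)\,\covol\big((\tau-1)Y\big)^{1/s(\tau)}},$$
with $\theta(\tau)=0$ when $s(\tau)=0$.

\begin{prop}\label{disc}
There are an integer $m\ge1$ and a set $S$ as above, both independent of $L$, such that $|\langle\chi,\nu\rangle|\le m$ for all $\chi\in S$ and
$$\Delta_S\ge\prod_{p\in\cR}p^{\,m\theta(\tau_p)/250}.$$
\end{prop}

We start with a local estimate, valid for any $S$. The valuation $v_p$ is normalized by $v_p(p)=1$.

\begin{lem}\label{det}
Let $p\in\cR$, and suppose that $s=s(\tau_p)>0$. If $S$ meets exactly $h$ cosets of $(\tau_p-1)Y$, then
$$\frac{v_p(\Disc(R_S))}{2n}\ge\frac s2\left(\frac{(n/h)^{1/s}}{36}-1\right).$$
\end{lem}

\begin{proof}
Write $\tau=\tau_p$ and $Y'=(\tau-1)Y$, and let $e$ be the order of $\tau$, so that $p-1\ge2e$. Let $\Oo_0$ be the ring of integers of the subfield of $L_\fp$ fixed by $\tau$. The ramification is tame, so $\Oo_0$ contains a primitive $e$-th root of unity $\zeta$, and there is a uniformizer $\varpi$ of $L_\fp$ with $\tau\varpi=\zeta\varpi$.

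For $t\in K_p$ we view $\chi(t)$ as a unit of $L_\fp$. As $(\tau\chi)(t)=\tau(\chi(t))\equiv\chi(t)\bmod\fp$, we have $\psi(t)\equiv1\bmod\fp$ for all $\psi\in Y'$. The map $\psi\mapsto\log\psi(t)$ is additive and commutes with $\tau$, and we extend it linearly to $Y'\otimes\Oo_0$. This module has a basis $\psi_1,\dots,\psi_s$ with $\tau\psi_i=\zeta^{a_i}\psi_i$ and $0<a_i<e$. The image $z_i(t)$ of $\psi_i$ is integral and lies in the $\zeta^{a_i}$-eigenspace of $\tau$. Therefore
$$v_p(z_i(t))\ge\lambda_i:=a_i/e.$$
The determinant of $1-\tau$ on $Y'$ is a nonzero integer, and its absolute value is $\prod_i2\sin\pi\lambda_i$. Hence $\prod_i\lambda_i\ge(2\pi)^{-s}$.

Choose $t_1,\dots,t_n\in K_p$ whose images form a basis of $R_{S,p}$. The discriminant of this basis is the square of $\mathcal D=\det(\chi(t_j))_{\chi\in S,\,j\le n}$. In each coset $\Gamma$ of $Y'$ choose a point $\chi_\Gamma$. For $\chi\in\Gamma$ write $\chi-\chi_\Gamma=\sum_ic_i(\chi)\psi_i$ with $c_i(\chi)\in\Oo_0$. Then, in multi-index notation,
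$$\chi(t)=\sum_{\alpha\in\Z_{\ge0}^s}c(\chi)^\alpha\cdot\chi_\Gamma(t)\frac{z(t)^\alpha}{\alpha!}.$$
So the row of $\mathcal D$ indexed by $\chi$ is an integral combination of rows indexed by the pairs $(\Gamma,\alpha)$. The entries of the row $(\Gamma,\alpha)$ have valuation at least
$$\lambda\cdot\alpha-|\alpha|/(p-1)\ge\tfrac12\lambda\cdot\alpha.$$
Expand $\mathcal D$ by multilinearity. A nonzero term uses $n_\Gamma=|S\cap\Gamma|$ distinct values of $\alpha$ for each $\Gamma$.

Comparing with the volume of a simplex, we see that the number of $\alpha$ with $\lambda\cdot\alpha\le x$ is at most
$$\frac{(x+s)^s}{s!\prod_i\lambda_i}\le\big(18(x/s+1)\big)^s.$$
So the $j$-th smallest value of $\lambda\cdot\alpha$ is at least $s(j^{1/s}/18-1)$. Since $\sum_{j\le k}j^{1/s}\ge k^{1+1/s}/2$, we obtain
$$v_p(\mathcal D)\ge\frac s2\sum_\Gamma\Big(\frac{n_\Gamma^{1+1/s}}{36}-n_\Gamma\Big).$$
By convexity $\sum_\Gamma n_\Gamma^{1+1/s}\ge n(n/h)^{1/s}$, and the lemma follows.
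\end{proof}

\begin{proof}[Proof of Proposition \ref{disc}]
Let $\mathcal B\subset Y\otimes\R$ be the ball of radius $\rho=\sqrt{d/2}/w(\nu)$ about the origin, and let
$$P=\{\chi\in\mathcal B:\ |\langle\chi,\sigma\nu\rangle|\le1\text{ for all }\sigma\in G\}.$$
For $0<t<1$, the cap $x_1\ge t$ of the unit ball lies in a ball of radius $\sqrt{1-t^2}$. It therefore has relative volume at most $\exp(-dt^2/2)$. Taking $t=1/(\rho|\nu|)$, we see that each conjugate of $\nu$ removes at most the fraction $1/(2|G\nu|)$ of $\mathcal B$. Hence $\vol P\ge\frac12\vol\mathcal B$.

Take $S=Y\cap mP$. Let $b_j$ be the volume of the unit ball in $\R^j$, and fix $\tau\in G$ with $s=s(\tau)>0$. As $m\to\infty$, we have
$$n\ge\big(\tfrac12-o(1)\big)\frac{b_d(m\rho)^d}{\covol(Y)}.$$
To bound the number $h$ of cosets of $(\tau-1)Y$ which meet $S$, project to the orthogonal complement of $(\tau-1)Y$. This gives
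$$h\le(1+o(1))\,b_{d-s}(m\rho)^{d-s}\,\frac{\covol((\tau-1)Y)}{\covol(Y)}.$$
Now $b_j/b_{j-1}=\int_{-1}^1(1-x^2)^{(j-1)/2}dx\ge j^{-1/2}$, so $b_d/b_{d-s}\ge d^{-s/2}$. Thus for large $m$,
$$(n/h)^{1/s}\ge\frac{m}{3\,w(\nu)\covol((\tau-1)Y)^{1/s}}=\frac{m\theta(\tau)}{3s}.$$
The right side in Lemma \ref{det} is then at least $m\theta(\tau)/216-s/2$, which exceeds $m\theta(\tau)/250$ for large $m$. Since $G$ is finite, one value of $m$ serves for all $\tau$.
\end{proof}

\section{Escape from the cusp}

We keep the notation of Section \ref{orders}.

\begin{prop}\label{cusp}
Let $m\ge1$, and suppose that $|\langle\chi,\nu\rangle|\le m$ for all $\chi\in S$. Then for every $\eta>0$,
$$|H(N,\nu)|\gg_{S,m,\eta}\Delta_S^{1/2m}\,|\Disc(L)|^{-\eta}.$$
\end{prop}

For the proof we may replace $S$ by a nonempty $G$-stable subset for which $\Delta_S$ is largest. We do so, and write $\Delta=\Delta_S$ and $n=|S|$.

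\subsection{A family of lattices}

Let $\cI\subset(I_L\otimes N)^G$ be the group generated by the $\fq^\nu$, where $\fq$ runs over the primes of $L$ above completely split rational primes. We write it multiplicatively. Let $\cI_0\subset\cI$ consist of the elements which are divisors of points of $T(\Q)$. By the long exact cohomology sequence, the kernel of $\cI/\cI_0\to\Cl(L)\otimes N$ embeds in $H^1(G,\Oo_L^\times\otimes N)$. That group has a bounded number of generators and is killed by $|G|$. Therefore
\begin{equation}\label{ker}
|\cI/\cI_0|\ll|H(N,\nu)|.
\end{equation}

For $\fa\in\cI$ and $\chi\in Y$ we have an ideal $\chi(\fa)\in I_L$. It has norm $1$, since its complex conjugate is its inverse. Define a lattice in $B_S$ by
$$\Lambda_S(\fa)=\{b\in B_S:\ b(\chi)\in\chi(\fa)\text{ for all }\chi\in S,\ \ b\in R_{S,p}\text{ for all }p\in\cR\}.$$
Thus $\Lambda_S(1)=R_S$. If $q$ splits completely, a prime $\fq\mid q$ identifies $B_S\otimes\Q_q$ with $\Q_q^S$. Replacing $\fa$ by $\fa\fq^\nu$ then multiplies the $\chi$-coordinate of the lattice by $q^{\langle\chi,\nu\rangle}$, and changes nothing away from $q$.

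Give $B_S\otimes\R$ the norm $|b|^2=\sum_\chi|b(\chi)|^2$. Since $S=-S$, every $\Lambda_S(\fa)$ has covolume $\Delta^n$. For a $\Q$-subspace $W\subset B_S$ put
$$\deg_\fa W=\dim W\cdot\log\Delta-\log\covol(W\cap\Lambda_S(\fa)).$$
If $t\in T(\Q)$ has divisor $\fb\in\cI_0$, then $t\in K_p$ for all $p\in\cR$, and $|\chi(t)|=1$ for all $\chi$. So multiplication by $t$ is an isometry from $\Lambda_S(\fa)$ onto $\Lambda_S(\fa\fb)$.

\begin{lem}\label{step}
Let $\fa\in\cI$, and let $W\subset B_S$ have dimension $k\ge1$. Let $\fq$ be a prime of $L$ above a completely split prime $q$.
\begin{enumerate}
\item[(i)] We have $|\deg_{\fa\fq^{\pm\nu}}W-\deg_\fa W|\le km\log q$.
\item[(ii)] If $\deg_\fa W>0$, there is a positive integer $C\le\Delta^{n2^n|G|}$, independent of $\fq$, such that $\deg_{\fa\fq^{\pm\nu}}W\le\deg_\fa W-\log q$ whenever $q\nmid C$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a basis $b_1,\dots,b_k$ of $W\cap\Lambda_S(\fa)$. For a $k$-element subset $J\subset S$, put
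$$\omega_J=\det(b_i(\chi))_{i\le k,\,\chi\in J},\qquad\chi_J=\sum_{\chi\in J}\chi.$$
Let $\cJ$ be the set of $J$ with $\omega_J\ne0$. It is $G$-stable, because $\sigma\omega_J=\pm\omega_{\sigma J}$. For $J\in\cJ$ the ideal $\fc_J=\omega_J\chi_J(\fa)^{-1}$ is integral. As $b_1\wedge\dots\wedge b_k$ is primitive in $\bigwedge^k\Lambda_S(\fa)$, some $\fc_J$ is prime to $\fq$. Comparing with the primitive vector on the same line in $\bigwedge^k\Lambda_S(\fa\fq^{\pm\nu})$, we find
\begin{equation}\label{pl}
\deg_\fa W-\deg_{\fa\fq^{\pm\nu}}W=\max_{J\in\cJ}\big(\pm\langle\chi_J,\nu\rangle-v_\fq(\fc_J)\big)\cdot\log q.
\end{equation}
This proves (i).

Now suppose that $\deg_\fa W>0$, and put $C=\prod_{J\in\cJ}\Nm\fc_J$. We have
$$\sum_J|\omega_J|^2=\covol(W\cap\Lambda_S(\fa))^2\le\Delta^{2n},$$
so $\Nm\fc_J=|\Nm\omega_J|\le\Delta^{n|G|}$, which gives the bound on $C$. The set of the $\chi_J$ with $J\in\cJ$ is $G$-stable, and in particular symmetric about $0$. The conjugates of $\nu$ span $N\otimes\Q$. So if some $\chi_J$ with $J\in\cJ$ is nonzero, the maximum in \eqref{pl} is at least $1$ for $q\nmid C$, as required.

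It remains to rule out the case where all these $\chi_J$ vanish. If $\cJ$ had two elements, then by the exchange property of bases it would have two which differ in a single point of $S$, and these would have different sums. So $\cJ=\{J\}$ with $J$ stable under $G$, and $W$ is the space of functions supported on $J$. As $\deg_\fa B_S=0$, the set $S'=S\setminus J$ is nonempty. Restriction to $S'$ maps $\Lambda_S(\fa)$ onto $\Lambda_{S'}(\fa)$, as one checks at each prime. Hence, by the maximality of $\Delta$,
$$\covol(W\cap\Lambda_S(\fa))=\Delta^n/\Delta_{S'}^{n-k}\ge\Delta^k.$$
This contradicts $\deg_\fa W>0$.
\end{proof}

\subsection{Proof of Proposition \ref{cusp}}

We may assume that $\Delta\ge|\Disc(L)|^\eta$ and that $\Delta$ is large, since otherwise there is nothing to prove. Put
$$\epsilon=\frac1{10mn(n+2)},\qquad Q=\Delta^\epsilon,\qquad u=mn\log2Q.$$
Let $\mathcal Q$ contain one prime of $L$ above each completely split prime in $(Q,2Q)$. By Lemma \ref{split}, $|\mathcal Q|\gg Q/\log Q$. Define a function on $\cI/\cI_0$ by
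$$F(\fa)=\max_{W\ne0}\Big(\frac{\deg_\fa W}{\dim W}+u\dim W\Big).$$
By Lemma \ref{step}(i), we have $|F(\fa\fq^{\pm\nu})-F(\fa)|\le m\log2Q$ for $\fq\in\mathcal Q$.

We claim that there is a constant $a\ge1$, independent of $L$, such that
\begin{equation}\label{drift}
F(\fa)\ge(n+1)u\ \Longrightarrow\ F(\fa\fq^{\pm\nu})<F(\fa)\ \text{ for all but at most $a$ primes }\fq\in\mathcal Q.
\end{equation}
To see this, put
$$f(W)=\deg_\fa W+u(\dim W)^2-F(\fa)\dim W,$$
so that $f(W)\le0$ for all $W$, including $W=0$. Suppose that neither of $W,W'$ contains the other. Then \eqref{submod} gives
$$f(W)+f(W')\le f(W\cap W')+f(W+W')-2u\le-2u.$$
So the nonzero subspaces with $f(W)>-u$ form a chain, and there are at most $n$ of them. Each has $\deg_\fa W>0$, because $F(\fa)\ge(n+1)u$. By Lemma \ref{step}(ii), all their degrees decrease when $\fa$ is replaced by $\fa\fq^{\pm\nu}$, except for at most $a=n^22^n|G|/\epsilon$ primes $\fq\in\mathcal Q$. Every other nonzero $W$ has $f(W)\le-u$, and its degree increases by less than $u$. This proves \eqref{drift}.

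Let $Z(x)$ be the set of classes in $\cI/\cI_0$ on which $F\ge x$, and let $x\ge(n+2)u$. By \eqref{drift} there are at least $(|\mathcal Q|-a)|Z(x)|$ pairs $(\fa,\fq)\in Z(x)\times\mathcal Q$ with $F(\fa\fq^\nu)<F(\fa)$. For such a pair, $\fb=\fa\fq^\nu$ lies in $Z(x-m\log2Q)$ and satisfies $F(\fb\fq^{-\nu})>F(\fb)$. By \eqref{drift} applied to $\fb$, each $\fb$ arises from at most $a$ pairs. Hence
$$|Z(x-m\log2Q)|\ge\frac{|\mathcal Q|-a}{a}|Z(x)|\ge(2Q)^{2/3}|Z(x)|.$$

The line $W=\Q\cdot1$ shows that the trivial class lies in $Z(x_0)$, where $x_0=\log\Delta-\frac12\log n$. For large $\Delta$ we have $x_0-(n+2)u\ge\frac45\log\Delta$. So we can apply the last inequality at least $\frac45\log\Delta/(m\log2Q)$ times, starting from $x_0$. This gives $|\cI/\cI_0|\ge\Delta^{8/(15m)}$, and \eqref{ker} finishes the proof. \qed

\medskip

Propositions \ref{disc} and \ref{cusp} together give, for every $\eta>0$,
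\begin{equation}\label{master}
|H(N,\nu)|\gg_\eta|\Disc(L)|^{-\eta}\prod_{p\in\cR}p^{\,\theta(\tau_p)/500}.
\end{equation}

\section{Orbits of shortest vectors}

The following theorem gives the third bound in the definition of $\kappa_p$. In this section $G$ is arbitrary, all implied constants are absolute, and $\ell=\log2r$.

\begin{thm}\label{orbit}
Let $M$ be a Euclidean lattice of rank at most $r$, let $G$ be a group of isometries of $M$, and let $\nu$ be a shortest nonzero vector of $M$. Then
$$\log|G\nu|\ll\sqrt r\,\ell^{8}.$$
\end{thm}

We treat abelian, nilpotent and general groups in turn. We may always replace $M$ by $\Z[G]\nu$, and $G$ by its image in the isometry group of that lattice. Reduction modulo $3$ is injective on $G$, so $|G|\le3^{r^2}$.

\begin{lem}\label{ab}
If $G$ is abelian, then $\log|G\nu|\ll\sqrt r\,\ell^{5/2}$.
\end{lem}

\begin{proof}
Assume that $M=\Z[G]\nu$ and $|\nu|=1$. The image $R$ of $\Z[G]$ in $\End(M)$ is an order in a product of cyclotomic fields $K_y$, and it surjects onto each ring of integers $\Oo_y$. Let $d_y$ be the degree of $K_y$, and let $\varrho_y=|\Disc(K_y)|^{1/d_y}$. Since $R\cong M$, we have $\sum_yd_y\le r$. Let $\nu=\sum_y\nu_y$ be the corresponding orthogonal decomposition.

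The intersection $\fc_y=R\cap K_y$ is an ideal of $\Oo_y$. By Minkowski's theorem it contains an element $a\ne0$ all of whose conjugates have absolute value at most
$$m_y=(\Nm\fc_y)^{1/d_y}\varrho_y^{1/2}.$$
Then $a\nu$ is a nonzero vector of $M$ of length at most $m_y|\nu_y|$. As $\nu$ is shortest, we deduce that
\begin{equation}\label{my}
\sum_ym_y^{-2}\le\sum_y|\nu_y|^2=1.
\end{equation}

Next let $Z$ be a set of indices $y$, and put $I_Z=R\cap\prod_{y\in Z}K_y$. We claim that
\begin{equation}\label{cond}
\Big[\prod_{y\in Z}\Oo_y:I_Z\Big]^2\ge\prod_{y\in Z}\Nm\fc_y.
\end{equation}
This is a form of the classical inequality between the conductor and the index of an order. To prove it, order the set $Z$. Let $\fa_y$ be the ideal of $\Oo_y$ formed by the $y$-components of those elements of $I_Z$ which vanish at all earlier indices. Define $\fb_y$ in the same way using the later indices. The index in \eqref{cond} equals both $\prod\Nm\fa_y$ and $\prod\Nm\fb_y$. Since $\fa_y\fb_y\subset\fc_y$, the claim follows.

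Give $R\otimes\R$ the $G$-invariant norm
$$\|a\|^2=\sum_y\frac1{m_y\varrho_y^{1/2}}\sum_{\sigma:K_y\to\C}|\sigma a_y|^2.$$
Then \eqref{cond} says that $\covol(I_Z)\ge1$. By \eqref{submod}, among the sublattices of $R$ of least covolume there is a unique one of largest rank. It is saturated and $G$-stable, so it is one of the $I_Z$. Thus all sublattices of $R$ have covolume at least $1$.

For $K_y=\Q(\zeta_k)$ we have $\varrho_y=k\prod_{p\mid k}p^{-1/(p-1)}$. Hence
$$d_y/\varrho_y\le\prod_{p\mid k}p^{1/(p-1)}\ll\log2k\ll\ell.$$
By \eqref{my} and the Cauchy--Schwarz inequality, every $a\in G$ satisfies
$$\|a\|^2=\sum_y\frac{d_y}{m_y\varrho_y^{1/2}}\le\Big(\sum_y\frac{d_y^2}{\varrho_y}\Big)^{1/2}\ll\sqrt{r\ell}.$$
Theorem \ref{rm} now gives $\log|G|\ll\ell^2\sqrt{r\ell}$.
\end{proof}

\begin{lem}\label{nil}
If $G$ is nilpotent, then $\log|G\nu|\ll\sqrt r\,\ell^{9/2}$.
\end{lem}

\begin{proof}
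Suppose that $G$ has class $k\ge3$, and put $j=\lceil(k+1)/2\rceil$. The $j$-th term $B$ of the lower central series is abelian and normal. Let $\Omega$ be the set of characters $\omega$ of $B$ such that $\nu$ has a nonzero component in the $\omega$-eigenspace of $M\otimes\C$. It generates a group of order $|B\nu|$, and so does some subset of $\Omega$ with at most $\log_2|B\nu|$ elements.

The group $G$ permutes the characters of $B$ occurring in $M\otimes\C$, of which there are at most $r$. So the subgroup $G_1$ which fixes every element of $\Omega$ satisfies
$$\log[G:G_1]\le\log r\cdot\log_2|B\nu|\ll\sqrt r\,\ell^{7/2},$$
by Lemma \ref{ab}. On $\Z[G_1]\nu$ the actions of $B$ and $G_1$ commute, so the image of $G_1$ there has class at most $j$. Now $j-2\le(k-2)/2$ and $k\le\log_2|G|\ll r^2$. After $O(\ell)$ such steps, at a total cost of $O(\sqrt r\,\ell^{9/2})$, we are reduced to the case where $G$ has class at most $2$ and $M=\Z[G]\nu$.

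In this case the centre $Z$ of $G$ acts freely on $G\nu$, so $\log|Z|\ll\sqrt r\,\ell^{5/2}$ by Lemma \ref{ab}. Choose at most $\log_2|Z|$ irreducible constituents of $M\otimes\C$ whose sum is faithful on $Z$. This sum is faithful on $G$, because every nontrivial normal subgroup meets $Z$. If a group of class at most $2$ has a faithful irreducible character of degree $d$, then that character vanishes off the centre, which therefore has index $d^2$. Applying this to each chosen constituent gives $[G:Z]\le r^{2\log_2|Z|}$. So $\log|G|\ll\sqrt r\,\ell^{7/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Garonzi, Levy, Mar\'oti and Simion \cite[Theorem 1.3]{GLMS} prove, using the classification of finite simple groups, that a nontrivial finite group $G$ is a setwise product of at most $1+6(\log_2\log_2|G|)^2$ solvable subgroups. In our case this number is $O(\ell^2)$.

A solvable subgroup of $\mathrm{GL}_r(\C)$ has derived length $O(\ell)$ \cite{Ne}. Also, every finite group $K$ equals $P\cdot[K,K]$ for some nilpotent subgroup $P$. Indeed, if $P$ is minimal with $K=P\cdot[K,K]$, then $P\cap[K,K]$ lies in the Frattini subgroup of $P$, and so $P$ is nilpotent.

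It follows that $G=P_1\cdots P_t$, with each $P_i$ nilpotent and $t\ll\ell^3$. Every element of $G\nu$ is a shortest vector. Applying Lemma \ref{nil} to each factor in turn, we get $\log|G\nu|\ll t\sqrt r\,\ell^{9/2}$.
\end{proof}

\section{Lower bounds for Galois orbits}

\subsection{Proof of Theorem \ref{main}}

We return to the notation of \S\ref{cm}. For given $g$ there are finitely many triples $(G,X,\Phi)$ up to isomorphism, so we may fix one. Put $N=V\cap\Z^X$ and $M=\Z[G]\mu\subset N$, and let $Y$ be the lattice dual to $N$. Give $Y\otimes\R$ the $G$-invariant norm
\begin{equation}\label{norm}
|\chi|^2=\frac1{|G|}\sum_{\sigma\in G}\langle\chi,\sigma\mu\rangle^2,
\end{equation}
and use it to identify $Y\otimes\R$ with $V\otimes\R$.

\smallskip
\emph{Step 1: a filtration.} Put $V_0=0$. If $V_{i-1}\ne V$, choose $\nu_i\in M\setminus V_{i-1}$ such that its image $\bar\nu_i$ in $V/V_{i-1}$, with the quotient norm, has $w(\bar\nu_i)$ as small as possible. Write $w_i=w(\bar\nu_i)$, and let $V_i$ be the span of $V_{i-1}$ and $G\nu_i$. For every $v\in M\setminus V_{i-1}$ we have
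\begin{equation}\label{wi}
w_i\ll|v|\cdot\min\big\{\log(4|Gv|),\ \sqrt r\,(\log2r)^8\big\}^{1/2},
\end{equation}
with an absolute constant. The first bound comes from comparing $\bar\nu_i$ with the image of $v$. The second comes from comparing it with a shortest nonzero vector in the image of $M$, and using Theorem \ref{orbit}.

Let $N_i=(N\cap V_i)/(N\cap V_{i-1})$, with dual lattice $Y_i$. The subgroups $\Cl(L)\otimes(N\cap V_i)$ filter $\Cl(L)\otimes N$, with quotients $\Cl(L)\otimes N_i$. Since $\nu_i\in\Z[G]\mu$, Lemma \ref{recip} gives
\begin{equation}\label{prod}
[\Q(A):\Q]\ge|H(N,\mu)|\ge\prod_i|H(N_i,\bar\nu_i)|.
\end{equation}
We apply \eqref{master} to each factor.

Fix $p\in\cR$, and write $\tau=\tau_p$ and $s=f_p$. Let $s_i$ be the rank of $(\tau-1)Y_i$, so that $\sum_is_i=s$. Let $\Theta$ be the sum over $i$ of the numbers $\theta(\tau)$ attached to $(N_i,\bar\nu_i)$. The weighted inequality between arithmetic and geometric means gives
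\begin{equation}\label{amgm}
\Theta\ge s\Big(\prod_iw_i^{s_i}\covol\big((\tau-1)Y_i\big)\Big)^{-1/s}.
\end{equation}

Let $U=(\tau-1)(V\otimes\R)$. Identify $N_i\otimes\R$ with the orthogonal complement of $V_{i-1}\otimes\R$ in $V_i\otimes\R$. These spaces are $G$-stable, so $U$ is the orthogonal sum of the spaces $U_i=(\tau-1)(N_i\otimes\R)$. The orthogonal projection of $Y\cap U\cap V_{i-1}^\perp$ to $U_i$ is a lattice of full rank in $Y_i\cap U_i$. The product over $i$ of the covolumes of these projections is $\covol(Y\cap U)$. Moreover $(\tau-1)Y_i$ contains $(\tau-1)(Y_i\cap U_i)$, and $|\det(\tau-1)|\le2^{s_i}$ on $U_i$. Therefore
\begin{equation}\label{cov}
\prod_i\covol\big((\tau-1)Y_i\big)\le2^s\covol(Y\cap U).
\end{equation}

\smallskip
\emph{Step 2: a nearly orthogonal basis of $U$.} Consider the vectors
$$v=(\tau^a-1)\sigma\mu\in M\cap U,$$
where $\sigma$ runs over $G$ and $a$ runs over the residues modulo the order of $\tau$. As functions on $X$, they take values in $\{0,\pm2\}$. By \eqref{norm}, for $\chi\in U$ the average of $\langle\chi,v\rangle^2$ is the average of $|(\tau^{-a}-1)\chi|^2$, which is $2|\chi|^2$.

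We now argue as Dvoretzky and Rogers did \cite{DR}. The average of $|v|^2$ is $2s$. If $W\subset U$ has dimension $j<s$, the average of the squared distance from $v$ to $W$ is $2(s-j)$. So some nonzero $v$ has distance at least $|v|\sqrt{(s-j)/s}$ from $W$. Choosing such vectors successively, we obtain a basis $v_1,\dots,v_s$ of $U$ with
$$\prod_j|v_j|\le(s^s/s!)^{1/2}\,|v_1\wedge\dots\wedge v_s|\le3^{s/2}\,|v_1\wedge\dots\wedge v_s|.$$

Evaluation at a point $x\in X$ is an element of $Y$, which we also call $x$, and these elements span $Y\otimes\R$. So $U$ has a basis $\chi_1,\dots,\chi_s$ of vectors of the form $\tau x-x\in Y$. We have $|\langle\chi_k,v_j\rangle|\le4$, so Hadamard's inequality gives
$$\covol(Y\cap U)\,|v_1\wedge\dots\wedge v_s|\le|\det\langle\chi_k,v_j\rangle|\le(4\sqrt s)^s.$$
Thus
\begin{equation}\label{had}
\covol(Y\cap U)\prod_j|v_j|\le(7\sqrt s)^s.
\end{equation}

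\smallskip
\emph{Step 3: the conjugates of the $v_j$.} Let $v=(\tau^a-1)\sigma\mu$. Its conjugates are differences of two conjugates of $\mu$, so $|Gv|\le[E^*:\Q]^2$. We claim that also
$$|Gv|\le3^s(r^2+1)^{4s}.$$

We use the polynomial method for sets with few distances, as in \cite{DGS}. Let $\mathcal C$ be the conjugacy class of $\tau^a$, viewed in $\End(V)$. For distinct $\rho,\rho'\in\mathcal C$, the operator $1-\rho^{-1}\rho'$ is nonzero and has rank at most $2s$. Its trace is therefore an integer between $1$ and $4s$. Hence the polynomial
$$\xi\mapsto\prod_{j=1}^{4s}\big(\tr(1-\rho^{-1}\xi)-j\big)$$
on $\End(V)$ vanishes at every point of $\mathcal C$ except $\rho$, where it does not vanish. These polynomials are linearly independent, so $|\mathcal C|\le(r^2+1)^{4s}$. Each conjugate of $v$ takes values in $\{0,\pm2\}$ and lies in $(\rho-1)V$ for some $\rho\in\mathcal C$. That space has dimension at most $s$, so it contains at most $3^s$ such functions. The claim follows.

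By \eqref{wi}, we conclude that $w_i\ll|v_j|\sqrt{\kappa_p}$ whenever $v_j\notin V_{i-1}$.

\smallskip
\emph{Step 4: conclusion.} Order the $v_j$ according to the first $V_i$ which contains them. They are linearly independent, and $U\cap(V_{i-1}\otimes\R)$ has dimension $s_1+\dots+s_{i-1}$. So $v_j\notin V_{i-1}$ for $j>s_1+\dots+s_{i-1}$. By Step 3,
$$\Big(\prod_iw_i^{s_i}\Big)^{1/s}\ll\sqrt{\kappa_p}\,\Big(\prod_j|v_j|\Big)^{1/s}.$$
Inserting this, \eqref{cov} and \eqref{had} into \eqref{amgm}, we find that $\Theta\gg\sqrt{s/\kappa_p}$ with an absolute constant.

By \eqref{master} and \eqref{prod}, there is thus an absolute $c_1>0$ such that
$$[\Q(A):\Q]\gg_{g,\eta}|\Disc(L)|^{-g\eta}\prod_{p\in\cR}p^{\,c_1\sqrt{f_p/\kappa_p}}.$$
We have $f_p/\kappa_p\ge1/\log2g$. So by \eqref{discL} we may remove the first factor by taking $\eta$ small in terms of $g$ and halving $c_1$. The primes outside $\cR$ only affect the implied constant. This proves the first assertion of the theorem. The second follows, since $\sqrt{f_p}\ge f_p/\sqrt r$ for $p\in\cR$. \qed

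\subsection{Proof of Theorem \ref{top}}

The first statement in (a) follows from the last assertion of Theorem \ref{main} and \eqref{nondeg}. If $E$ is Galois, then $\kappa_p\le\log[E^*:\Q]\le\log2g$. So each $p\in\cR$ has exponent at least $cf_p/\sqrt{g\log2g}$, and we apply \eqref{nondeg} again. Part (b) follows from $\kappa_p\le f_p\log2g$. \qed

\subsection{Arbitrary special points}

Let $x\in\mathcal A_g$ be a special point. The corresponding abelian variety is isogenous to a product of powers of pairwise non-isogenous simple abelian subvarieties $A_i$, of types $(E_i,\Phi_i)$. Put $E=\prod E_i$ and $\Phi=\coprod\Phi_i$, and let $L$ be the compositum of the normal closures of the $E_i$. Define $X,\mu,V,r,\ff$ and $\kappa_p$ as before, with $[E^*:\Q]=|G\mu|$.

\begin{thm}\label{special}
With the constant $c$ of Theorem \ref{main}, we have
$$|\Gal(\overline\Q/\Q)\cdot x|\gg_g\prod_{p\mid\ff}p^{\,c\sqrt{f_p/\kappa_p}}.$$
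\end{thm}

\begin{proof}
The proof of Theorem \ref{main} does not use the transitivity of $G$ on $X$, so we only need a substitute for Lemma \ref{recip}. The abelian variety has a model with full level $3$ structure over a field $k$ with $[k:\Q]\ll_g|\Gal(\overline\Q/\Q)\cdot x|$. All its endomorphisms are defined over $k$ \cite{Si}, and hence so are the $A_i$ with their endomorphisms. The $A_i$ determine an element of $\prod_i\Cl(E_i)$, as in the proof of Lemma \ref{recip}. It takes at most $[k:\Q]$ values as the $A_i$ are conjugated by $\Aut(\C/L)$. The same proof then gives $|H(V\cap\Z^X,\mu)|\le[k:\Q]$.
\end{proof}

\section{Comparison with the truth}\label{limits}

Some hypothesis on $\Phi$ is needed in Theorem \ref{top}(a), as the familiar construction of large reflex fields shows. Fix a totally real field $K_0$ of degree $n\ge3$. Infinitely many odd primes $p$ split completely in $K_0$ and have a prime factor with a totally positive generator $\varpi$. For such a $p$, put $K=K_0(\sqrt{-\varpi})$.

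Inertia at $p$ exchanges one pair of complex conjugate embeddings of $K$ and fixes all the others. So the $2^n$ CM types of $K$ are conjugate, and inertia fixes none of them. Let $(E,\Phi)$ be the reflex of one of these types. It is primitive, with $g=2^{n-1}$ and $|\Disc(E)|\asymp_{K_0}p^g$. Its own reflex field is contained in a conjugate of $K$. Hence, if $\End(A)=\Oo_E$,
$$[\Q(A):\Q]\le2n\,|\Cl(K)|\le p^{1/2+o(1)}.$$
For these $g$, no exponent larger than $1/(2g)$ is possible in \eqref{ts}. Likewise the exponent in Theorem \ref{top}(b) cannot exceed $1/2$, so that statement is sharp up to a factor $O(\sqrt{\log2g})$ in the exponent.

Theorem \ref{top}(a) is further from Conjecture \ref{conj}, which predicts that any $\delta_g<1/4$ is admissible for nondegenerate types. We lose in two places. The first is the term $\sqrt r$ in Theorem \ref{orbit}. If it could be removed, our proof would give $\delta_g=g^{-1/2-o(1)}$ for all nondegenerate types; we do not know whether this is possible. The second is the factor $1/w(\nu)$ in \eqref{master}. Replacing $\nu$ by $k\nu$ divides the exponent there by $k$, just as the saving for $k$-torsion in class groups obtained under GRH in \cite{EV} is proportional to $1/k$. We expect that an exponent independent of $g$ will require a new idea on that torsion problem.

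\end{document}
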